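# Exponential decay of dispersion managed solitons from the inverse function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Erdoğan, Hundertmark and Lee that dispersion managed solitons with zero average dispersion decay exponentially in space and in frequency. Boosts and translates of a soliton are solitons. By the inverse function theorem they depend analytically on the group parameter, and this analyticity is equivalent to exponential decay. No weighted estimate for the nonlinearity is needed.

## 1. Introduction

Let $H=L^2(\mathbb R;\mathbb C)$, with norm $\|\cdot\|$ and inner product $\langle g,h\rangle=\int\bar g h$. Put
$$T_t=e^{it\partial_x^2},\qquad S=(0,1)\times\mathbb R,\qquad Tg(t,x)=(T_tg)(x).$$
We write $\|\cdot\|_p$ for the norm of $L^p(S)$. The Gabitov–Turitsyn nonlinearity is $N(g)=Q(g,g,g)$, where
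$$\langle h,Q(g_1,g_2,g_3)\rangle=\int_S\overline{Th}\;Tg_1\,\overline{Tg_2}\;Tg_3\,dx\,dt. \tag{1}$$
By the Strichartz inequality $\|Tg\|_4\le\|g\|$, which is reproved in Lemma 1, $Q:H^3\to H$ is bounded and real-trilinear. A weak solution of the stationary equation with zero average dispersion is therefore just an $f\in H$ such that, for some constant $\omega$,
$$\omega f=N(f). \tag{2}$$

**Theorem 1** (Erdoğan–Hundertmark–Lee [3]). *If $f\in L^2(\mathbb R)$ solves (2), then there are $C,\mu>0$ such that*
$$|f(x)|\le Ce^{-\mu|x|},\qquad |\hat f(\xi)|\le Ce^{-\mu|\xi|}\qquad(x,\xi\in\mathbb R).$$

### Previous results

Lushnikov [10] predicted exponential decay. Stanislavova [12] proved smoothness, and Hundertmark and Lee [8] proved that solutions are Schwartz functions. After Theorem 1 was proved in [3], Green and Hundertmark [6] extended it to nonnegative average dispersion and to piecewise $W^{1,1}$ dispersion profiles bounded away from zero. In 2026, Herr, Hundertmark, Marzuola and Van Hoose [7] proved an analogue on sufficiently long tori.

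The proofs of Theorem 1 known to me, those of [3] and [6], follow one scheme, which [7] adapts to the torus. It has four parts:

1. oscillatory integral representations of (1), in space and in frequency;
2. exponentially weighted four-linear estimates, uniform in a regularized weight;
3. refinements of these estimates for functions with separated supports;
4. a nonlinear inequality for the weighted tail of $f$, closed by a continuity argument in the regularization parameter.

### What is new

The proof below uses none of these four parts. It needs only that $N$ is a polynomial, that it commutes with boosts and translations, and that its derivative is compact. Compactness comes from one Hilbert–Schmidt bound, which involves only the modulus of the Schrödinger kernel. A single argument treats space and frequency.

The complete proof is in Sections 2 and 3. Section 4, which is not needed for Theorem 1, shows that the same argument weakens the hypotheses of [6] and [7].

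The tools themselves are known. Deriving analyticity from a symmetry and the implicit function theorem is the "parameter trick" of parabolic theory; see Angenent [1] and Escher, Prüss and Simonett [4]. We combine it with a cutoff of Lyapunov–Schmidt type to show that $f$ is an analytic vector, in Nelson's sense [11], for position and for momentum. Lemma 1 is, apart from its constant, a simple case of a result of Frank, Lewin, Lieb and Seiringer [5, Theorem 2], and the Hilbert–Schmidt identity in its proof appears there too.

## 2. Two standard lemmas

**Lemma 1.** *We have $\|Tg\|_4\le\|g\|$ for all $g\in H$. For every $W\in L^4(S)$, the operator $B_W:H\to L^2(S)$, $B_Wg=W\,Tg$, is compact.*

*Proof.* Suppose first that $W\in L^4\cap L^\infty$, so that $B=B_W$ is bounded. With $V_t=|W(t,\cdot)|^2$ we have $B^*B=\int_0^1T_{-t}V_tT_t\,dt$, and hence
$$(B^*B)^2=\int_0^1\!\!\int_0^1T_{-t}\,(V_tT_{t-r}V_r)\,T_r\,dr\,dt .$$
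The kernel of $V_tT_{t-r}V_r$ has modulus $V_t(x)V_r(y)/\sqrt{4\pi|t-r|}$. So the Hilbert–Schmidt norm satisfies
$$\|(B^*B)^2\|_{HS}\le\int_0^1\!\!\int_0^1\frac{\|V_t\|\,\|V_r\|}{\sqrt{4\pi|t-r|}}\,dr\,dt\le\int_0^1\|V_t\|^2\,dt=\|W\|_4^4 .$$
Here we used $2ab\le a^2+b^2$ and $\int_0^1(4\pi|t-r|)^{-1/2}dr\le\sqrt{2/\pi}<1$. Thus $(B^*B)^2$ is compact, hence so is $B$, and $\|B\|\le\|W\|_4$.

For $W=\min(|Tg|,n)$ this gives $\|W\|_4^2\le\|W\,Tg\|_2\le\|W\|_4\|g\|$. Letting $n\to\infty$ yields $\|Tg\|_4\le\|g\|$. By Hölder's inequality, $\|B_W\|\le\|W\|_4$ now holds for all $W\in L^4$, and compactness follows from the density of $L^4\cap L^\infty$. ∎

Call a curve $\gamma$ in a Banach space *analytic at $0$* if, for some $\rho>0$,
$$\gamma(s)=\sum_{n\ge0}a_ns^n\quad(-\rho\le s\le\rho),\qquad\sum_{n\ge0}\|a_n\|\rho^n<\infty. \tag{3}$$
The next lemma is immediate from the textbook analytic inverse function theorem [2, Chapter 4], since $\gamma=\Phi^{-1}\circ(\Phi\circ\gamma)$ near $0$. We include a proof for completeness.

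**Lemma 2.** *Let $E$ be a real Banach space and $\Phi:E\to E$ a continuous polynomial of degree at most three, with $D\Phi(f)$ invertible. Let $\gamma:\mathbb R\to E$ be continuous, with $\gamma(0)=f$. If $\Phi\circ\gamma$ is analytic at $0$, then so is $\gamma$.*

*Proof.* After affine changes of variables, $f=0$ and $\Phi(v)=v-M(v)$, where $M(v)=M_2(v,v)+M_3(v,v,v)$ with $M_2,M_3$ bounded and multilinear. Choose $\delta>0$ with $2\delta\|M_2\|+3\delta^2\|M_3\|\le\frac12$.

Let $E_\rho$ be the Banach space of series (3), with norm $\sum\|a_n\|\rho^n$. By multiplication of power series, $M_2$ and $M_3$ act on $E_\rho$ with the same bounds. So $M$ is $\frac12$-Lipschitz on the closed $\delta$-balls of both $E$ and $E_\rho$.

Put $b=\Phi\circ\gamma$, so $b(0)=0$. Take $\rho$ so small that $\|b\|_{E_\rho}\le\delta/2$ and $\|\gamma(s)\|\le\delta$ for $|s|\le\rho$. The contraction $w\mapsto b+M(w)$ has a fixed point $w$ in the $\delta$-ball of $E_\rho$. For $|s|\le\rho$, both $w(s)$ and $\gamma(s)$ solve $v=b(s)+M(v)$ in the $\delta$-ball of $E$, so they are equal. ∎

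## 3. Proof of Theorem 1

Assume $f\ne0$. Then $\omega\|f\|^2=\|Tf\|_4^4>0$, so $\omega\neq0$. Derivatives are taken in $H$ regarded as a real Banach space.

Let $A$ be either $X$ (multiplication by $x$) or $P=-i\partial_x$, and put
$$U_s=e^{isA},\qquad \Pi_R=\mathbf 1_{\{|A|>R\}},\qquad f_R=(1-\Pi_R)f .$$
Thus $f_R$ is $f$ cut off to $[-R,R]$, in space or in frequency.

**Step 1: $U_sf$ solves (2) for every real $s$.** We have
$$T(e^{isP}g)(t,x)=Tg(t,x+s),\qquad T(e^{isX}g)(t,x)=e^{i(sx-s^2t)}\,Tg(t,x-2st).$$
If $U_s$ is applied to all four functions in (1), the phases cancel and the shift does not change the integral. Hence $N(U_sf)=U_sN(f)=\omega U_sf$.

**Step 2: $DN(f)$ is compact.** Let $u=Tf\in L^4(S)$ and $B=B_{\bar u}$. Differentiating (1) gives
$$\langle h,DN(f)g\rangle=\int_S\overline{Th}\,\big(2|u|^2\,Tg+u^2\,\overline{Tg}\big).$$
That is, $DN(f)g=B^*(2Bg+\overline{Bg})$. This operator is compact by Lemma 1.

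**Step 3: $s\mapsto U_sf$ is analytic at $0$.** As $R\to\infty$, the projections $\Pi_R$ tend to $0$ strongly, hence uniformly on compact sets. By Step 2 we can fix $R$ with $\|\Pi_RDN(f)\|<|\omega|$. Then the cubic polynomial
$$\Phi(g)=g-\omega^{-1}\Pi_RN(g)$$
has an invertible derivative at $f$. By Step 1,
$$\Phi(U_sf)=(1-\Pi_R)U_sf=\sum_{n\ge0}\frac{(iA)^nf_R}{n!}\,s^n .$$
The series converges absolutely for every $s$, because $\|A^nf_R\|\le R^n\|f\|$. The curve $s\mapsto U_sf$ is continuous, so Lemma 2 gives $\rho>0$ and $a_n\in H$ with
$$U_sf=\sum_{n\ge0}a_ns^n\quad(|s|\le\rho),\qquad\sum_{n\ge0}\|a_n\|\rho^n<\infty. \tag{4}$$

**Step 4: decay.** Apply $1-\Pi_K$ to (4), for any $K>0$, and compare coefficients. This gives $(iA)^nf_K/n!=(1-\Pi_K)a_n$, so
$$\|e^{\rho|A|}f_K\|\le\sum_{n\ge0}\frac{\rho^n}{n!}\|A^nf_K\|\le\sum_{n\ge0}\|a_n\|\rho^n .$$
Let $K\to\infty$. Using both choices of $A$ and the smaller of the two radii $\rho$, we obtain
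$$e^{\rho|x|}f\in L^2,\qquad e^{\rho|\xi|}\hat f\in L^2.$$
In particular $f,\hat f\in H^1$. As in [3], integrating $(|f|^2)'$ over the half-line that starts at $x$ and points away from the origin gives
$$e^{\rho|x|}|f(x)|^2\le2\int_{\mathbb R}e^{\rho|y|}|f(y)|\,|f'(y)|\,dy\le2\,\|e^{\rho|X|}f\|\,\|f'\| .$$
The same argument applies to $\hat f$. Theorem 1 follows with $\mu=\rho/2$. ∎

## 4. Two extensions

### General dispersion profiles

For real $\psi\in L^2(\mathbb R)$, define $Q_\psi$ and $N_\psi$ by (1), integrating over $\mathbb R^2$ against $\psi(t)\,dx\,dt$. The standard Strichartz estimate $\|Tg\|_{L^8_tL^4_x(\mathbb R^2)}\le C\|g\|$ (see [5, §2.1]) and Hölder's inequality give $\|Q_\psi\|\le C\|\psi\|$.

**Theorem 2.** *Let $\omega>0$ and $d\ge0$. If $f\in L^2(\mathbb R)$ solves $\omega f-df''=N_\psi(f)$ in the sense of distributions, then the conclusion of Theorem 1 holds.*

A periodic mean-zero dispersion profile $d_0$ leads to such a $\psi$ whenever it changes sign finitely often and $1/d_0$ is integrable over a period [9, Lemma 1.4]. So Theorem 2 contains the main theorem of [6]. It requires neither smoothness of $d_0$ nor a positive lower bound on $|d_0|$.

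*Proof.* If $\psi$ is the indicator of an interval of length at most one, the proofs of Lemma 1 and Step 2 show that $DN_\psi(f)$ is compact. The map $\psi\mapsto DN_\psi(f)$ is linear and bounded on $L^2$, and step functions are dense. So $DN_\psi(f)$ is always compact. As in Step 1, $N_\psi$ commutes with $U_s$.

Let $G=(\omega+dP^2)^{-1}$. Since $e^{isX}Pe^{-isX}=P-s$, we have $U_sf=F(s,U_sf)$, where
$$F(s,g)=\begin{cases}GN_\psi(g),&A=P,\\ GN_\psi(g)+d(2sP-s^2)Gg,&A=X.\end{cases}$$
The operator $dPG$ is bounded, so $F$ is a continuous cubic polynomial on $\mathbb R\times H$. Its partial derivative $D_gF(0,f)=G\,DN_\psi(f)$ is compact. Hence, for large $R$, the derivative at $(0,f)$ of
$$\Phi(s,g)=\big(s,\;g-\Pi_RF(s,g)\big)$$
is triangular with invertible diagonal blocks. The curve $\Phi(s,U_sf)=(s,U_sf_R)$ is analytic. Lemma 2 gives (4), and Step 4 applies. ∎

### The torus

Let $\mathbb T=\mathbb R/L\mathbb Z$, and define $N$ by (1) with $S=(0,1)\times\mathbb T$. It is a continuous polynomial on $L^2(\mathbb T)$ by Zygmund's inequality $\|Tg\|_4\le C_L\|g\|$ [13]. In [7] the period $L$ must be large. Here it is arbitrary, and one value of $\omega$ is excluded.

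**Theorem 3.** *Let $L>0$ and let $f\in L^2(\mathbb T)$ solve (2) with $\omega\ne2\|f\|^2/L$. Then the Fourier coefficients of $f$ decay exponentially.*

*Proof.* For $V\in L^2(S)$ put
$$J_Vg=\int_0^1T_{-t}(V\,T_tg)\,dt-\Big(\frac1L\int_SV\Big)g,\qquad J'_Vg=\int_0^1T_{-t}(V\,\overline{T_tg})\,dt ,$$
with the integrals understood weakly, as in (1). Both operators have norm at most $C\|V\|_2$.

Let $V=a(t)e^{ikx}$ with $a\in L^2(0,1)$, and let $k,n\in\frac{2\pi}L\mathbb Z$. Then $J_V=0$ if $k=0$, and
$$J_Ve^{inx}=e^{i(k+n)x}\int_0^1a(t)e^{it(k^2+2kn)}dt\quad(k\ne0),$$
$$J'_Ve^{inx}=e^{i(k-n)x}\int_0^1a(t)e^{it((k-n)^2+n^2)}dt .$$
By the Riemann–Lebesgue lemma these integrals tend to $0$ as $|n|\to\infty$. So $J_V$ and $J'_V$ are compact, and by density they are compact for every $V\in L^2(S)$.

With $u=Tf$ and $c=2\|f\|^2/L$, it follows that $DN(f)-c=2J_{|u|^2}+J'_{u^2}$ is compact. Now apply Step 3 and the first inequality of Step 4 with $A=P$, replacing $N(g)$ by $N(g)-cg$ and $\omega$ by $\omega-c\neq0$. This gives $e^{\rho|P|}f\in L^2(\mathbb T)$ for some $\rho>0$. ∎
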